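\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\bdy}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\std}{\mathrm{std}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
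\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Nemirovski and Siegel which determines the disk bundles over surfaces that occur as rationally convex strictly pseudoconvex domains in $\C^2$.
The examples come from one explicit plurisubharmonic function and the conormal bundles of two classical plane curves.
Both exceptional bundles are ruled out by a single estimate for the Seiberg--Witten equations.
No classification of contact structures is used, and the non-existence of Lagrangian Klein bottles in $\C^2$ is a corollary instead of an ingredient.
\end{abstract}

\title{Rationally Convex Disk Bundles, Lagrangian Cones and Monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A compact subset of $\C^2$ is \emph{rationally convex} if each point outside it is a zero of some polynomial that has no zeros on it. By a \emph{rationally convex domain} we mean a rationally convex set which is the closure of a smoothly bounded strictly pseudoconvex domain. In complex dimension at least three, Cieliebak and Eliashberg \cite{CE} showed that rational convexity imposes no more on the topology of a domain than strict pseudoconvexity does. In dimension two it imposes more, and this is already visible for disk bundles.

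\begin{notation}
We write $D(\chi,e)$, respectively $\tD(\chi,e)$, for the disk bundle with oriented total space and Euler number $e$ over the closed connected orientable, respectively non-orientable, surface of Euler characteristic $\chi$. Domains in $\C^2$ carry the complex orientation, and diffeomorphisms preserve orientation.
\end{notation}

The purpose of this paper is to reprove the following result.

\begin{theorem}{\normalfont (Nemirovski--Siegel \cite{NS})}\label{main}
A disk bundle over a closed surface is diffeomorphic to a rationally convex domain in $\C^2$ if and only if it is one of the following:
\begin{itemize}
\item $D(\chi,0)$ with $\chi\neq 2$;
\item $\tD(\chi,e)$ with $e\in\{2\chi-4,\,2\chi,\,\dots,\,-2\chi-4+4\lfloor\chi/4+1\rfloor\}$, other than $\tD(1,-2)$ and $\tD(0,0)$.
\end{itemize}
\end{theorem}

The deep part is the exclusion of $\tD(1,-2)$ and $\tD(0,0)$. In \cite{NS} these are treated separately. The arguments use the classification of tight contact structures on three $3$-manifolds, two specially built symplectic fillings, the Gromov--McDuff theorem, and Shevchishin's theorem \cite{She} on Lagrangian Klein bottles. The Floer-theoretic obstruction of Mark and Tosun \cite{MT} does not detect these examples, and Chen \cite[Remark 1.3]{Chen} points out that the only known proof for $\tD(1,-2)$ passes through the Klein bottle theorem. We replace all of these ingredients by the following statement.

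\begin{theorem}\label{regluing}
Let $D\subset\C^2\subset S^4$ be a rationally convex domain and let $W=S^4\setminus\Int D$. Suppose that a compact smooth $4$-manifold $Y$ can be glued to $W$ along $\bdy D$ to give a rational homology sphere $S$. Then the restriction map $H^2(S;\Z)\to H^2(W;\Z)$ is zero.
\end{theorem}

The point is that $Y$ need not be symplectic, so the contact structure on $\bdy D$ never has to be identified. For each exceptional bundle a suitable $Y$ is found in a few lines (\S\ref{exceptions}). The proof of Theorem~\ref{regluing} (\S\ref{monopoles}) needs only the foundations of Seiberg--Witten theory on closed manifolds. It runs Taubes' estimate \cite{T,Don} on a manifold with a long conical neck, a setting due to Kronheimer--Mrowka \cite{KM97} and Mrowka--Rollin \cite{MR}. The statement was suggested by the behavior of the empty orbit set under the cobordism maps of Hutchings and Taubes \cite{HT}. The idea of regluing so as to create $2$-torsion comes from Nemirovski's proof \cite{N09} of the Klein bottle theorem, in which the surgery is symplectic.

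For existence we keep the plan of \cite{NS}, which goes back in part to Givental \cite{Giv}: one thickens Lagrangian surfaces with cone points. The numerical effect of our modifications of such surfaces is the same as in \cite{NS}, and Lemma~\ref{smoothing} is theirs, with their proof. The rest is carried out differently. The function \eqref{rho0} replaces real analytic approximation and the attachment of complex handles, and the deltoid, the astroid and a branched cover replace Legendrian knot diagrams and the classification of Legendrian unknots. Rational convexity is verified by the $\db$-method of Duval and Sibony \cite{DS}. That method was applied to surfaces with open Whitney umbrellas by Shafikov and Sukhov \cite{SS}, who also let the K\"ahler form degenerate at the singular points; see \cite{DL} for related work on orientable surfaces with hyperbolic complex points.

\section{Connections with symplectic topology}\label{cap}

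We write $x=(z,w)$ for points of $\C^2$, $\omega_\std$ for the sum of the area forms of the two factors, and $d^c\phi=-d\phi\circ i$. The obstruction uses rational convexity only through the next result.

\begin{theorem}{\normalfont (Duval--Sibony \cite{DS}, Nemirovski \cite{N08}; see \cite[Criterion 3.1, Lemma 3.4]{CE})}
A rationally convex domain $D\subset\C^2$ has a strictly plurisubharmonic defining function $\phi$ such that $dd^c\phi$ extends from $D$ to a K\"ahler form $\omega$ on $\C^2$, equal to a constant multiple of $\omega_\std$ outside a ball.
\end{theorem}

Collapse the Hopf circles on the boundary of a larger ball. This gives a symplectic form $\omega$ on $\CP^2$ for which the line at infinity $\ell$ is a symplectic sphere, with $\ell\cdot\ell=1$ and $c_1\cdot\ell=3$. Set
\[
M=\bdy D,\qquad Z=\CP^2\setminus\Int D\cong W\#\CP^2 .
\]
The form $d^c\phi$ restricts to a contact form $\lambda$ on $M$, and the Liouville flow identifies a collar of $M$ in $D$ with $((1-\delta,1]\times M,\,d(t^2\lambda))$. We may therefore attach to $Z$ the entire symplectic cone $((0,1]\times M,\,d(t^2\lambda))$.

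\section{Obstructions}\label{obstructions}

As in \cite{NS}, two classical theorems bound the range of $(\chi,e)$.

\begin{theorem}{\normalfont (Massey \cite{Mas})}
The normal Euler number of a closed connected non-orientable surface in $\R^4$ belongs to $\{2\chi-4,2\chi,\dots,4-2\chi\}$.
\end{theorem}

\begin{theorem}{\normalfont (Adjunction inequality \cite{AM,LM,N99})}
A closed connected oriented surface which is embedded in a Stein surface and is not null-homologous has self-intersection number at most $-\chi$.
\end{theorem}

Suppose that a disk bundle is diffeomorphic to a rationally convex domain, so that its interior is Stein. For $D(\chi,e)$ we get $e=0$, because $H_2(\C^2)=0$, and then $\chi\le0$. For $\tD(\chi,e)$, the double cover $D(2\chi,2e)$ also has Stein interior, so $e\le-\chi$. Together with Massey's theorem this gives
\begin{equation}\label{range}
e=2\chi-4+4n_2\ \text{ for an integer } n_2\ge0,\qquad k:=-\chi-e\ge0 .
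\end{equation}
The largest such $e$ is $-2\chi+4\lfloor\chi/4\rfloor$, so \eqref{range} describes exactly the progression in Theorem~\ref{main}. With $n_1=-\chi-n_2$ we have
\begin{equation}\label{count}
\chi=-n_1-n_2,\qquad k=4+3n_1-n_2 .
\end{equation}
Hence $n_1<0$ only for $(n_1,n_2)=(-1,0)$ and $(-1,1)$, that is, for $\tD(1,-2)$ and $\tD(0,0)$. It remains to construct the orientable examples and those with $n_1\ge0$, and to exclude these two.

\section{Constructions}

\subsection{The model cone}
The map
\[
\kappa(z)=\frac{\bar z^2}{\sqrt2\,|z|},\qquad\text{that is,}\qquad \kappa(re^{i\theta})=\frac{r}{\sqrt2}\,e^{-2i\theta},
\]
reverses the area form. Its graph $\cC=\{w=\kappa(z)\}$ is therefore a Lagrangian cone, smooth away from $0$; it is one of the cones of Schoen and Wolfson \cite{SW}. On the unit sphere, $|z^2w|$ attains its maximum $2/(3\sqrt3)$ exactly where $|z|^2=2|w|^2$. Consequently
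\begin{equation}\label{rho0}
\rho_0(x)=|x|^3-\tfrac{3\sqrt3}{2}\re(z^2w)
\end{equation}
is non-negative and vanishes precisely on $\cC$. It is plurisubharmonic, strictly so away from $0$, and \emph{it is convex in $w$ for each fixed $z$}.

\begin{definition}
A \emph{Lagrangian surface with $k$ cone points} is a closed connected topological surface $\Sigma\subset(\C^2,\omega_\std)$ which is a smooth Lagrangian submanifold except at $k$ points, near each of which $(\C^2,\Sigma)$ is symplectomorphic to the germ of $(\C^2,\cC)$ at $0$.
\end{definition}

\subsection{From singular surfaces to rationally convex disk bundles}

\begin{proposition}\label{thickening}
If $\Sigma$ is a Lagrangian surface with $k$ cone points, then the disk bundle over $\Sigma$ with Euler number $-\chi(\Sigma)-k$ is diffeomorphic to a rationally convex domain.
\end{proposition}

\begin{proof}
A symplectomorphism germ fixing a point extends to a Hamiltonian diffeomorphism supported in a small ball. So we may assume that $\Sigma$ coincides with $x_j+\cC$ in a small ball $B_j$ centered at each cone point $x_j$. Let $\Sigma^\circ$ be the smooth part of $\Sigma$.

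\medskip\noindent\emph{Step 1: a defining function.}
In $B_j$ write $|x|^2$ as $r^2$ plus an affine function, where $r=|x-x_j|$. Replace $r^2$ by a function $g(r)$ which equals $r^3+\mathrm{const}$ near $0$ and $r^2$ near $\bdy B_j$, and satisfies $(rg')'>0$ for $r>0$. This turns $|x|^2$ into a plurisubharmonic function $\phi$ on $\C^2$, smooth and strictly plurisubharmonic away from the $x_j$. The form $d^cg(r)$ is a multiple of $d^cr^2$, so it vanishes on the cone. Thus $d^c\phi|_{\Sigma^\circ}$ is closed, and it is exact near each $x_j$.

We can make its periods rational multiples of $2\pi$. Indeed, every class in $H^1(\Sigma;\R)$ is represented by a form vanishing near the $x_j$. Since $\Sigma^\circ$ is totally real, that form equals $d^cv|_{\Sigma^\circ}$ for a function $v$ with compact support away from the $x_j$. Add to $\phi$ a small linear combination of finitely many such $v$, and then multiply $\phi$ by a positive integer $m$ so that the periods lie in $2\pi\Z$. Now $d^c\phi|_{\Sigma^\circ}=d\vartheta$ for a map $\vartheta\colon\Sigma\to\R/2\pi\Z$. Near $x_j$ we have
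\[
\phi=m\rho_0(x-x_j)+\re P_j
\]
for a holomorphic polynomial $P_j$, whose constant term can be chosen so that $\vartheta=\im P_j$ on $\Sigma$ near $x_j$.

A smooth function on a totally real surface in $\C^2$ has an extension whose $\db$ vanishes to infinite order along the surface, and the Taylor series of the extension along the surface is unique (cf.\ \cite[\S4]{HW}). So $e^{\phi+i\vartheta}$ extends from $\Sigma$ to a nowhere zero function $h$ on a neighborhood, with $h=e^{P_j}$ near $x_j$ and $\db h$ flat along $\Sigma$. Put
\[
\rho=\phi-\log|h| .
\]
Near $x_j$ this is $m\rho_0(x-x_j)$. Along $\Sigma^\circ$, both $\rho$ and $d^c\rho|_{\Sigma^\circ}=d\vartheta-d\arg h$ vanish, so $d\rho=0$ there. Moreover $dd^c\rho=dd^c\phi>0$ at these points, so the real Hessian of $\rho$, which has $T\Sigma^\circ$ in its kernel, is positive definite on $iT\Sigma^\circ$. Hence, near the closure of a small neighborhood $U$ of $\Sigma$, the function $\rho$ is plurisubharmonic, it is positive and strictly plurisubharmonic off $\Sigma$, and $|\db h|\le C\rho^4$. We show that $D_\eps=\{x\in U:\rho(x)\le\eps\}$ is the required domain for small $\eps>0$.

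\medskip\noindent\emph{Step 2: $D_\eps$ is a strictly pseudoconvex disk bundle.}
Use $z$ as a smooth coordinate on $\Sigma$ near the cone points. Choose a plane field $N$ along $\Sigma$ which is transverse to $\Sigma^\circ$ and equals the $w$-plane near the cone points. Small disks in the affine planes $x+N_x$ fiber a neighborhood of $\Sigma$ smoothly over $\Sigma$; near a cone point the projection is just $z$. On each disk $\rho$ is convex and vanishes only at the center. Near the cone points this is the convexity of $\rho_0$ in $w$, and elsewhere it follows from the positivity of the Hessian. So $\eps$ is a regular value of $\rho$ on every fiber, $\bdy D_\eps$ is smooth and strictly pseudoconvex, and $D_\eps$ meets each fiber in a convex disk. Radial rescaling about a smooth section in the interior identifies $D_\eps$ with the disk bundle of $N$.

To find the Euler number, take a generic vector field $\xi$ on $\Sigma$ equal to $\bdy/\bdy(\re z)$ near the cone points, and project $i\xi$ to $N$ along $T\Sigma^\circ$. For a Lagrangian plane $P$, the sum $P\oplus iP$ has the opposite of the complex orientation, so the zeros of $\xi$ contribute $-\chi(\Sigma)$. Near a cone point the projection is $2i\,\bdy\kappa/\bdy\bar z$, a positive multiple of $i\bar z$, which contributes $-1$. The total is $-\chi(\Sigma)-k$.

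\medskip\noindent\emph{Step 3: $\Sigma$ is rationally convex.}
Let $\psi$ be a cutoff function supported in $U$ and equal to $1$ near $\Sigma$. As $n\to\infty$,
\[
|\db(\psi h^n)|\,e^{-n\phi}\le C\,(|d\psi|+n\rho^4)\,e^{-n\rho}=O(n^{-3}).
\]
By H\"ormander's theorem \cite[Theorem 4.4.2]{Hor} there is a solution of $\db u_n=\db(\psi h^n)$ with
\[
\int|u_n|^2e^{-2n\phi}(1+|x|^2)^{-2}\le\int|\db(\psi h^n)|^2e^{-2n\phi}=O(n^{-6}).
\]
On a ball $B$ with center $x$ and radius $r$ one has $|u(x)|\le C(r\sup_B|\db u|+r^{-2}\|u\|_{L^2(B)})$, see \cite[\S4]{HW}. Take $r=1/n$, so that $n\phi$ has bounded oscillation on $B$. We get $|u_n|e^{-n\phi}=O(1/n)$ locally uniformly. Thus $f_n=\psi h^n-u_n$ is entire, and $|f_n|e^{-n\phi}$ tends uniformly to $1$ on $\Sigma$ and locally uniformly to $0$ off $\Sigma$.

Let $p\notin\Sigma$. As $\phi$ is strictly plurisubharmonic at $p$, there is a holomorphic quadratic polynomial $q$ such that $\phi-\re q$ has a strict local minimum $0$ at $p$. The same argument, with $\{p\}$ and $e^q$ in place of $\Sigma$ and $h$, gives entire functions $g_n$ with $|g_n|e^{-n\phi}\to1$ at $p$ and $\to0$ uniformly on $\Sigma$. For large $n$ the function $f_n-(f_n(p)/g_n(p))g_n$ vanishes at $p$ and nowhere on $\Sigma$. So does its Taylor polynomial at $p$ of high degree.

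\medskip\noindent\emph{Step 4: $D_\eps$ is rationally convex.}
Let $\Sigma\subset\{|x|<R\}$. By Step 3 and compactness there are polynomials $Q_1,\dots,Q_l$ with $|Q_j|>1$ on $\Sigma$ and $\min_j|Q_j|<1/3$ on $\{|x|\le R+1\}\setminus U$. Let $Q$ be their product. The function
\[
\mu=\max(|x|-R,\,-\log|Q_1|,\,\dots,\,-\log|Q_l|)
\]
is a plurisubharmonic exhaustion of $V=\{Q\ne0\}$, negative on $\Sigma$ and greater than $1$ on $V\setminus U$. With $c=\sup_U\rho$, the function equal to $\max(\rho,c\mu)$ on $V\cap U$ and to $c\mu$ on $V\setminus U$ is plurisubharmonic, and for small $\eps$ its $\eps$-sublevel set is $D_\eps$. Plurisubharmonic and holomorphic hulls agree in a pseudoconvex domain \cite[Theorem 4.3.4]{Hor}. So each $p\in V\setminus D_\eps$ satisfies $|F(p)|>\max_{D_\eps}|F|$ for some $F$ holomorphic on $V$. Since $V$ embeds in $\C^3$ as the closed graph of $1/Q$, we may take $F=P/Q^n$ with $P$ a polynomial. Then $P-F(p)Q^n$ vanishes at $p$ and nowhere on $D_\eps$. For $p\notin V$ use $Q$ itself.
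\end{proof}

\subsection{Conormal bundles of the deltoid and the astroid}
We now view $\R^4$ as $T^*\R^2$, with coordinates $(q,p)$. The conormal bundle of an embedded plane curve with ordinary cusps consists of the covectors annihilating its tangent lines. It is a smooth Lagrangian, except for one singular point on the zero section over each cusp. This singularity is Givental's open Whitney umbrella \cite{Giv}. It can be exchanged for a cone point, as observed in \cite[\S7]{NS}; here is a two-dimensional proof.

\begin{lemma}\label{cusp}
A modification in an arbitrarily small neighborhood, preserving the topological type of the surface, turns such a singular point into a cone point.
\end{lemma}

\begin{proof}
Diffeomorphisms of $\R^2$ lift to symplectomorphisms, so we may take the curve to be $q=(t^2,\frac23t^3)$, with conormals $p=(-tu,u)$. Put $\zeta=t+iu$. In the symplectic coordinates
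\[
z=q_2-2p_1p_2+ip_2,\qquad w=(q_1-p_2^2)/\sqrt2+i\sqrt2\,p_1,
\]
the surface is $z=\frac23t^3+2tu^2+iu$, $w=\bar\zeta^2/\sqrt2$. The cone $\cC$ is $z=\zeta|\zeta|$, $w=\bar\zeta^2/\sqrt2$. Both maps $\zeta\mapsto z$ are homeomorphisms of the plane with Jacobian $2|\zeta|^2$. Hence the surface is $\{(\Psi(z),\kappa(z))\}$ for a homeomorphism $\Psi$ which fixes $0$ and is an area-preserving diffeomorphism away from $0$. Choose a diffeomorphism equal to $\Psi$ outside a small disk and to the identity near $0$, and make it area-preserving by Moser's argument on the annulus in between. Use it in place of $\Psi$.
\end{proof}

Identify $\R^2$ with $\C$ and write $p=re^{i\theta}$. The gradient of the function $r\cos m\theta$ of $p$ is
\[
\gamma_m(\theta)=\tfrac{1+m}{2}e^{i(1-m)\theta}+\tfrac{1-m}{2}e^{i(1+m)\theta},
\qquad\text{and}\qquad \gamma_m'(\theta)=(1-m^2)\cos m\theta\cdot ie^{i\theta}.
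\]
So the conormal bundle of $\gamma_m$ is $\{(\gamma_m(\theta),se^{i\theta}):s\in\R\}$. The curve $\gamma_3$ is the deltoid, a simple closed curve of period $\pi$ with three cusps. Its conormal bundle is a M\"obius strip, namely the closure of the graph $q=\nabla(r\cos3\theta)$ over $p\ne0$. The curve $\gamma_2$ is the astroid, a simple closed curve with four cusps and $\gamma_2(\theta+\pi)=-\gamma_2(\theta)$. Its conormal bundle is an annulus, namely the closure of the two graphs $q=\pm\nabla(r\cos2\theta)$.

\begin{lemma}\label{moves}
In an arbitrarily small ball, one can replace
\begin{enumerate}
\item[(a)] a smooth Lagrangian disk by a Lagrangian M\"obius strip with three cone points;
\item[(b)] two Lagrangian disks meeting transversally at one point by a Lagrangian annulus with four cone points.
\end{enumerate}
\end{lemma}

\begin{proof}
In suitable Darboux coordinates the disk is $\{q=0\}$, and the pair of disks is $\{q=\pm\nabla(r^2\cos2\theta)\}$. These models are invariant under dilations, so it suffices to modify them in a compact set. For (a), take the closure of $\{q=\nabla(f(r)\cos3\theta),\ p\ne0\}$, where $f=r$ near $0$ and $f=0$ for large $r$. For (b), take the closure of $\{q=\pm\nabla(f(r)\cos2\theta),\ p\neq0\}$, where $f=r$ near $0$, $f=r^2$ for large $r$, and $f'>0$. The two sheets are disjoint, since $f(r)\cos2\theta$ has no critical points. Near $p=0$ these surfaces are the conormal bundles of $\gamma_3$ and $\gamma_2$, and Lemma~\ref{cusp} applies.
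\end{proof}

\subsection{Smoothing a cone point}

\begin{lemma}{\normalfont (Nemirovski--Siegel \cite[\S4.3]{NS})}\label{smoothing}
On a non-orientable Lagrangian surface with cone points, a disk around one cone point can be replaced by a smooth Lagrangian M\"obius strip, at the cost of a small deformation of the smooth part.
\end{lemma}

\begin{proof}
For $\eps>0$ the surface
\[
\cC_\eps=\Bigl\{\Bigl(te^{i\theta},\sqrt{(t^2+\eps)/2}\;e^{-2i\theta}\Bigr): t,\theta\in\R\Bigr\}
\]
is an embedded Lagrangian M\"obius strip, since $(t,\theta)$ and $(-t,\theta+\pi)$ give the same point and the two area forms pull back to $\pm t\,dt\wedge d\theta$. As $\eps\to0$ it converges to $\cC$, smoothly away from $0$.

Remove small disks around all cone points to obtain a compact surface $\Sigma'$, and fix a Weinstein neighborhood of it. Over a collar of the chosen boundary circle, $\cC_\eps$ is the graph of a closed $1$-form $\sigma_\eps$ tending to $0$. As $\Sigma'$ is non-orientable, $H^2(\Sigma',\bdy\Sigma';\R)=0$. So there is a closed $1$-form $\sigma$ on $\Sigma'$ with period $1$ on this circle which vanishes near the other boundary circles. On the collar, $\sigma_\eps=c_\eps\sigma+df_\eps$ with $c_\eps\to0$ and $f_\eps\to0$. Cutting off $f_\eps$ extends $\sigma_\eps$ to a small closed form on $\Sigma'$. Its graph joins the inner part of $\cC_\eps$ to the remaining cones.
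\end{proof}

\subsection{Constructing the disk bundles}
Let $T$ be the Lagrangian torus which is the product of two embedded closed curves in the unitary coordinates $(w\pm z)/\sqrt2$. Proposition~\ref{thickening} applied to $T$ gives $D(0,0)$. For $g\ge2$, let the curves cross transversally in $2g-2$ points. Then $T$ meets $\{z=0\}$ transversally in $2g-2$ points. Near each of them $T$ is the graph of an area-reversing local diffeomorphism, so it has the equation $w'=\bar z$ for an area-preserving local coordinate $w'$ on the $w$-plane. The map $(z,w)\mapsto(\overline{\kappa(z)},w)$ is a double cover branched along $\{z=0\}$ and symplectic elsewhere. The preimage of $T$ has the equation $w'=\kappa(z)$ near each branch point. It is thus an orientable Lagrangian surface of genus $g$ with $2g-2$ cone points, and it gives $D(2-2g,0)$.

For the non-orientable case, begin with the Whitney sphere
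\[
\{(1+is)y:\ y\in\R^2,\ s\in\R,\ |y|^2+s^2=1\}\subset\C^2,
\]
an immersed Lagrangian sphere with one transverse double point. Lemma~\ref{moves}(b) turns it into a surface with $(\chi,k)=(0,4)$. By Proposition~\ref{thickening} this gives a disk bundle in $\C^2$ with $e=-4\neq0$, so the surface is non-orientable. Lemma~\ref{moves}(a) changes $(\chi,k)$ by $(-1,3)$, and Lemma~\ref{smoothing} changes it by $(-1,-1)$. Apply the first $n_1$ times and then the second $n_2$ times. This realizes every pair \eqref{count} with $n_1,n_2,k\ge0$, and Proposition~\ref{thickening} completes the existence part of Theorem~\ref{main}.

\section{$\tD(1,-2)$ and $\tD(0,0)$ are not rationally convex}\label{exceptions}

Suppose that a rationally convex domain $D$ is diffeomorphic to one of these bundles. By Alexander duality $H_1(W;\Z)\cong H^2(D;\Z)\cong\Z/2$. Let $u$ be the non-zero element of $H^1(W;\Z/2)$. Its Bockstein in $H^2(W;\Z)$ is non-zero, because $H^1(W;\Z)=0$. To contradict Theorem~\ref{regluing}, it suffices to find a rational homology sphere $S=W\cup Y$ over which $u$ extends.

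For $\tD(1,-2)$ the manifold $W$ is a rational homology ball. Take $S$ to be its double, which retracts onto $W$.

The bundle $\tD(0,0)$ is the mapping torus of complex conjugation on both factors of $D^2\times S^1$. So $M$ is the mapping torus of $-\mathrm{id}$ on $T^2$, and $SL_2(\Z)$ acts on $M$ by diffeomorphisms. The class $u$ vanishes on some primitive class in $H_1(T^2;\Z)$, as does every homomorphism $\Z^2\to\Z/2$. Let $Y$ be a copy of $\tD(0,0)$, glued to $W$ by an element of $SL_2(\Z)$ taking $\bdy D^2$ to this class. The group $\pi_1(Y)$ is the quotient of $\pi_1(M)$ by $\bdy D^2$, so $u$ extends over $Y$ and hence over $S$. Also $H_1(S;\Q)$ is a quotient of $H_1(W;\Q)=0$, and $\chi(S)=\chi(S^4)=2$. Thus $S$ is a rational homology sphere.

This proves Theorem~\ref{main}, once Theorem~\ref{regluing} is established.

\begin{remark}
With the case $k=0$ of Proposition~\ref{thickening}, we recover Shevchishin's theorem that $\C^2$ contains no Lagrangian Klein bottle. The doubling argument also shows that if the boundary of a rationally convex domain in $\C^2$ is a rational homology sphere, then $H^2(W;\Z)=0$, and so the boundary is an integral homology sphere.
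\end{remark}

\section{Monopoles on a long cone}\label{monopoles}

We now prove Theorem~\ref{regluing}, in the notation of \S\ref{cap}. The manifold $X=Y\cup Z=S\#\CP^2$ has $b_1=b^-=0$ and $b^+=1$. Let $\tau$ be a closed $2$-form Poincar\'e dual to $\ell$ and supported near $\ell$, and let $v=\int_\ell\omega>0$. Since $\ell\cdot\ell=1$, there is a spin$^c$ structure $\fs$ on $X$ with $c_1(\fs)\cdot\ell=3$. Twisting it by a class in $H^2(S;\Z)$ gives another one. The group $H^2(Z;\Z)=H^2(W;\Z)\oplus\Z$ acts freely on the spin$^c$ structures of $Z$, so Theorem~\ref{regluing} follows from the next statement.

\begin{proposition}\label{canonical}
Every spin$^c$ structure $\fs$ on $X$ with $c_1(\fs)\cdot\ell=3$ restricts on $Z$ to the canonical spin$^c$ structure $\fs_\omega$.
\end{proposition}

\subsection{Wall crossing}
Fix a metric on $X$, a spin$^c$ structure $\ft$ with a spin$^c$ connection $A_0$, and an imaginary self-dual form $\eta$. The Seiberg--Witten equations for an imaginary $1$-form $b$ and a positive spinor $\Phi$ are
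\begin{equation}\label{sw}
D_{A_0+b}\Phi=0,\qquad \mathrm{cl}(d^+b-\eta)=2(\Phi\Phi^*)_0,
\end{equation}
where $\mathrm{cl}$ is Clifford multiplication. We use two standard facts \cite{KM94,Mor}.

First, the Weitzenb\"ock formula and the maximum principle bound $\sup|\Phi|$ in terms of the sup norms of the scalar curvature, of $F_{A_0}$ and of $\eta$.

Second, let $c_1(\ft)\cdot\ell=\pm3$, so that the moduli space has expected dimension $0$. Let $\sigma$ be the harmonic form cohomologous to $\tau$; it is self-dual and $\|\sigma\|_{L^2}=1$. Reducible solutions occur only if $\int\eta\wedge\sigma=0$. The count of solutions modulo $2$ depends only on $\ft$ and the sign of $\int i\eta\wedge\sigma$, and we call it $\SW^\pm(\ft)$. The wall-crossing formula and charge conjugation give
\[
\SW^+(\fs)+\SW^-(\fs)=1,\qquad \SW^-(\fs)=\SW^+(\bar\fs).
\]
Let $\ft$ be the one of $\fs$ and $\bar\fs$ with $\SW^+(\ft)=1$. Then \eqref{sw} has a solution for every metric, $A_0$ and $\eta$ with $\int i\eta\wedge\sigma>0$.

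Write $\ft|_Z=\fs_\omega\otimes L$. In real cohomology $c_1(L)=-\nu[\tau]$, where $\nu=0$ if $\ft=\fs$ and $\nu=3$ if $\ft=\bar\fs$. Choose a unitary connection $a_0$ on $L$ with $iF_{a_0}=-2\pi\nu\tau$. It is flat near $M$, and we extend it to the cone $(0,1]\times M$ by pullback. We must show that $\nu=0$ and that $L$ is trivial.

\subsection{Stretching the cone}
Choose a compatible almost complex structure on $((0,1]\times M)\cup Z$ which is dilation invariant on the cone, and let $g$ be the associated metric. For any unitary connection $a$ on $L$ and any section $\alpha$ we have the almost K\"ahler identities \cite[\S4]{Don}
\begin{equation}\label{identities}
\nabla_a^*\nabla_a\alpha=2\db_a^*\db_a\alpha+i\Lambda F_a\,\alpha,\qquad
\db_a^2\alpha=F_a^{0,2}\alpha+\cN(\bdy_a\alpha),
\end{equation}
where $\cN$ is the Nijenhuis tensor. After multiplying $\omega$ by a large constant, we may assume that $|\cN|\le1/2$ on $Z$, and hence that $|\cN|\le1/(2t)$ on the cone.

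For $R\ge2$, give $Z_R=([1/R,1]\times M)\cup Z$ the metric $R^2g$ and the form $\omega_R=R^2\omega$. Then $|\cN|\le1/2$ on all of $Z_R$. In the coordinate $s=Rt$, the conical part of $Z_R$ is the piece $1\le s\le R$ of a fixed cone. Identify $X$ with $Y\cup Z_R$. On $Z_R$ let $A_0$ be the canonical spin$^c$ connection twisted by $a_0$, and let
\[
\eta=-F_{a_0}^+-\tfrac i2\,\omega_R .
\]
Extend the metric, $A_0$ and $\eta$ over $Y$ independently of $R$. All the data on $K=Y\cup\{1\le s\le2\}$ are then independent of $R$. Below, norms refer to this metric on $X$, and $C$ denotes constants independent of $R$ and of the solution.

Let $\psi(s)$ be a cutoff function which is $0$ near $Y$ and $1$ outside $K$. The form $d(\psi^2s^2\lambda)$ extends by $0$ and by $\omega_R$ to a closed form $\Omega$ on $X$, with $\int_\ell\Omega=vR^2$. The $L^2$ norm of a $2$-form is scale invariant, so $\|F_{a_0}\|_{L^2}\le C$ and $\|2i\eta-\Omega\|_{L^2}\le C$. Hence
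\[
\int 2i\eta\wedge\sigma\ge vR^2-C .
\]
So for every large $R$ there is a solution $(b,\Phi)$ of \eqref{sw}. The curvatures and $\eta$ are uniformly bounded, and thus $|\Phi|\le C$.

On $Z_R$ write $a=a_0+b$ and $\Phi=(\alpha,\beta)\in\Gamma(L\oplus(\Lambda^{0,2}\otimes L))$. There \eqref{sw} takes the usual form \cite[\S4]{Don}
\begin{equation}\label{taubes}
\db_a\alpha=-\db_a^*\beta,\qquad F_a^{0,2}=\bar\alpha\beta,\qquad i\Lambda F_a=f:=1-|\alpha|^2+|\beta|^2 .
\end{equation}

\subsection{The energy estimate}
Set
\[
E=\int\psi^2\Bigl(|\nabla_a\alpha|^2+(1-|\alpha|^2)^2+(1+|\alpha|^2)|\beta|^2\Bigr).
\]
By \eqref{identities} and \eqref{taubes}, $\db_a\db_a^*\beta=-|\alpha|^2\beta-\cN(\bdy_a\alpha)$. Pair this with $\psi^2\beta$, pair the first identity in \eqref{identities} with $\psi^2\alpha$, and integrate by parts. The terms containing $d\psi$ are at most $C\int\psi|d\psi||\nabla_a\alpha||\Phi|\le C\sqrt E$. Therefore
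\begin{align*}
\int\psi^2\bigl(|\db_a\alpha|^2+|\alpha|^2|\beta|^2\bigr)&\le\tfrac12\int\psi^2|\nabla_a\alpha||\beta|+C\sqrt E\le\tfrac14E+C\sqrt E,\\
\int\psi^2\bigl(|\nabla_a\alpha|^2-f|\alpha|^2\bigr)&\le2\int\psi^2|\db_a\alpha|^2+C\sqrt E .
\end{align*}
Add twice the first line to the second, and add $\int\psi^2f=\int\psi^2\,iF_a\wedge\omega_R$ to both sides. Since
\[
2|\alpha|^2|\beta|^2+f\,(1-|\alpha|^2)=(1-|\alpha|^2)^2+(1+|\alpha|^2)|\beta|^2,
\]
we obtain
\begin{equation}\label{energy}
\tfrac12E\le\int\psi^2\,iF_a\wedge\omega_R+C\sqrt E .
\end{equation}

Next we bound the integral on the right. On $K$ the form $d^+b$ is bounded, by \eqref{sw}. Outside $K$ it equals $F_a^+-F_{a_0}^+$, and by \eqref{taubes} and $|\Phi|\le C$ the function $|F_a^+|^2$ is at most $C$ times the integrand of $E$. As $X$ is closed,
\begin{equation}\label{curvature}
\|db\|_{L^2}^2=2\|d^+b\|_{L^2}^2\le C(1+E).
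\end{equation}
Moreover $\int_Xdb\wedge\Omega=0$, and $\psi^2\omega_R-\Omega$ is a fixed form supported in $K$. So
\[
\int\psi^2\,iF_a\wedge\omega_R=\int iF_{a_0}\wedge\omega_R+\int i\,db\wedge(\psi^2\omega_R-\Omega)\le-2\pi\nu vR^2+C\sqrt{1+E}.
\]
With \eqref{energy} this gives
\[
\tfrac12E+2\pi\nu vR^2\le C\sqrt{1+E}.
\]
As $R$ is arbitrarily large, $\nu=0$. Thus $\ft=\fs$ and $a_0$ is flat. Furthermore $E\le C$, and $\|db\|_{L^2}\le C$ by \eqref{curvature}.

\subsection{The limit}
Restrict the solutions to $Z$ and measure them in the fixed metric $g$. The bounds become
\[
\|db\|_{L^2}\le C,\qquad\|\nabla_a\alpha\|_{L^2}\le C/R,\qquad\bigl\|1-|\alpha|^2\bigr\|_{L^2}\le C/R^2,\qquad|\alpha|\le C .
\]
By Hodge theory on the compact manifold with boundary $Z$, after a gauge transformation $d^*b=0$ and $b$ is bounded in $L^2_1$. Then $\alpha$ is bounded in $L^2_1$ too. Along a sequence $R\to\infty$ both converge weakly in $L^2_1$ and strongly in $L^2$. The limits, still denoted by $b$ and $\alpha$, satisfy
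\[
d^*b=0,\qquad|\alpha|=1,\qquad\nabla_{a_0}\alpha=-b\alpha .
\]
In a local $a_0$-parallel frame $b=-\bar\alpha\,d\alpha$, so $db=-d\bar\alpha\wedge d\alpha=b\wedge b=0$. Hence $b$ is harmonic and therefore smooth on $\Int Z$, and so is $\alpha$. This is a nowhere vanishing section of $L$, so $L$ is trivial. Proposition~\ref{canonical} follows, and with it Theorems~\ref{regluing} and~\ref{main}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AM} S.~Akbulut and R.~Matveyev, \emph{Exotic structures and adjunction inequality}, Turkish J. Math. \textbf{21} (1997), 47--53.

\bibitem{Chen} W.~Chen, \emph{Small symplectic $4$-manifolds via contact gluing and some applications}, arXiv:2503.05932.

\bibitem{CE} K.~Cieliebak and Y.~Eliashberg, \emph{The topology of rationally and polynomially convex domains}, Invent. Math. \textbf{199} (2015), 215--238.

\bibitem{DL} G.~Dimitroglou Rizell and M.~G.~Lawrence, \emph{Rationally convex surfaces with hyperbolic complex tangencies}, arXiv:2502.03357.

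\bibitem{Don} S.~K.~Donaldson, \emph{The Seiberg--Witten equations and $4$-manifold topology}, Bull. Amer. Math. Soc. \textbf{33} (1996), 45--70.

\bibitem{DS} J.~Duval and N.~Sibony, \emph{Polynomial convexity, rational convexity, and currents}, Duke Math. J. \textbf{79} (1995), 487--513.

\bibitem{Giv} A.~B.~Givental, \emph{Lagrangian imbeddings of surfaces and unfolded Whitney umbrella}, Funct. Anal. Appl. \textbf{20} (1986), 197--203.

\bibitem{Hor} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{HW} L.~H\"ormander and J.~Wermer, \emph{Uniform approximation on compact sets in $\C^n$}, Math. Scand. \textbf{23} (1968), 5--21.

\bibitem{HT} M.~Hutchings and C.~H.~Taubes, \emph{Proof of the Arnold chord conjecture in three dimensions, II}, Geom. Topol. \textbf{17} (2013), 2601--2688.

\bibitem{KM94} P.~B.~Kronheimer and T.~S.~Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. \textbf{1} (1994), 797--808.

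\bibitem{KM97} P.~B.~Kronheimer and T.~S.~Mrowka, \emph{Monopoles and contact structures}, Invent. Math. \textbf{130} (1997), 209--255.

\bibitem{LM} P.~Lisca and G.~Mati\'c, \emph{Tight contact structures and Seiberg--Witten invariants}, Invent. Math. \textbf{129} (1997), 509--525.

\bibitem{MT} T.~E.~Mark and B.~Tosun, \emph{On contact type hypersurfaces in $4$-space}, Invent. Math. \textbf{228} (2022), 493--534.

\bibitem{Mas} W.~S.~Massey, \emph{Proof of a conjecture of Whitney}, Pacific J. Math. \textbf{31} (1969), 143--156.

\bibitem{Mor} J.~W.~Morgan, \emph{The Seiberg--Witten equations and applications to the topology of smooth four-manifolds}, Princeton University Press, 1996.

\bibitem{MR} T.~Mrowka and Y.~Rollin, \emph{Legendrian knots and monopoles}, Algebr. Geom. Topol. \textbf{6} (2006), 1--69.

\bibitem{N99} S.~Nemirovski, \emph{Complex analysis and differential topology on complex surfaces}, Russian Math. Surveys \textbf{54} (1999), 729--752.

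\bibitem{N08} S.~Nemirovski, \emph{Finite unions of balls in $\C^n$ are rationally convex}, Russian Math. Surveys \textbf{63} (2008), 381--382.

\bibitem{N09} S.~Nemirovski, \emph{Lagrangian Klein bottles in $\R^{2n}$}, Geom. Funct. Anal. \textbf{19} (2009), 902--909.

\bibitem{NS} S.~Nemirovski and K.~Siegel, \emph{Rationally convex domains and singular Lagrangian surfaces in $\C^2$}, Invent. Math. \textbf{203} (2016), 333--358; arXiv:1410.4652.

\bibitem{SW} R.~Schoen and J.~Wolfson, \emph{Minimizing area among Lagrangian surfaces: the mapping problem}, J. Differential Geom. \textbf{58} (2001), 1--86.

\bibitem{SS} R.~Shafikov and A.~Sukhov, \emph{Rational approximation and Lagrangian inclusions}, arXiv:1504.02083.

\bibitem{She} V.~Shevchishin, \emph{Lagrangian embeddings of the Klein bottle and combinatorial properties of mapping class groups}, Izv. Math. \textbf{73} (2009), 797--859.

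\bibitem{T} C.~H.~Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. \textbf{2} (1995), 9--13.

\end{thebibliography}

\end{document}
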